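# A Short Proof of the Complexity of Iterated Admissibility in Omega-Regular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenguier, Raskin and Sassolas proved that the winning coalition problem for iteratively admissible strategies is PSPACE-complete in multiplayer games with Muller objectives. We give a short, self-contained proof. For arbitrary objectives, we show that the outcomes surviving a round of elimination are determined by those surviving the previous round, through one explicit zero-sum game per player. The same recurrence gives their bounds for weak Muller objectives and for LTL model checking. For Büchi objectives it gives a polynomial algorithm that needs only parity games with four priorities.

## 1 Introduction

Games on finite graphs are a standard model of reactive systems. When a system has several components, each with its own $\omega$-regular objective, a component can seldom win alone. One then asks which behaviours are rational.

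A classical answer is to discard dominated strategies repeatedly. In the matrix game below, row $T$ is never worse than row $B$ and is sometimes better, so $B$ is discarded. Only then does column $L$ dominate column $R$. The remaining profile $(T,L)$ is called *iteratively admissible*.

$$\begin{array}{c|cc} & L & R\\ \hline T & (1,1) & (1,0)\\ B & (1,0) & (0,1)\end{array}$$

Berwanger [2] extended this procedure to infinite games on graphs, and Brenguier, Raskin and Sassolas [5] determined its complexity. Their main theorem concerns Muller objectives given by circuits. It states that deciding whether some iteratively admissible profile makes given players win and others lose is PSPACE-complete.

The hard step is to decide, at round $n$, whether a player $i$ has a surviving strategy that wins against all surviving strategies of the others. Let $O^n$ be the set of surviving outcomes. The objective "win or leave $O^n$" is too generous, because the player may leave $O^n$ by his own fault. So [5] also requires the run to be compatible with a surviving strategy of $i$. Recognizing such runs, including those that other players have ruled out, takes several auxiliary objectives and a second recurrence, which nests one implication for each earlier round.

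We remove this step by showing that one can use the objective
$$\mathrm{Win}_i\ \cup\ (\mathrm{Help}^n_i\setminus O^n).$$
Here $\mathrm{Help}_i^n$ consists of the runs along which the opponents pass up infinitely many moves that would leave $i$ a chance of winning. This objective depends only on $O^n$ and $\mathrm{Win}_i$. There is no need to record which player eliminated a run, or when.

The rest of the argument also becomes shorter. We work in the tree of histories, for arbitrary objectives, with one grafting operation and one completion lemma. No strategy is ever transported from one history to another. That values depend only on the current state is read off the recurrence afterwards. The only outside result in the proof of the main theorem is the classical one on two-player Muller games.

**Related work.** Values, the local test for admissibility (Lemma 3.2) and the existence of surviving strategies go back to Berwanger [2]; see also Faella [7] for one round. The replanning in Corollary 3.5 is also used in [3]. The outcome criterion in Theorem 3.1(A) is a tree version of the one in [5], whose "Help!" states we keep. The bound on the number of rounds, the recursion for weak objectives and the hardness reductions also follow [5]. We reprove all of these. To our knowledge, Theorem 3.1(B) and the resulting recurrence are new.

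Later characterizations of admissible outcomes [1, 3, 4] treat a single round of elimination. The danger of winning by falsifying an assumption is familiar in synthesis; see [10]. For Büchi objectives, [5] uses parity games whose number of priorities grows with the round, and obtains $\mathrm{NP}\cap\mathrm{coNP}$. Recently announced polynomial algorithms for general parity games (see [14]) would lower that bound to P. Our polynomial bound does not rely on them.

**Organization of the paper.** Section 2 fixes the notation. Section 3 describes one round of elimination. Section 4 derives the main theorem, followed by the results on Büchi objectives and LTL. Section 5 treats weak objectives.

## 2 Definitions

### 2.1 Multiplayer games

A *game* consists of a finite set $P$ of players, a finite graph $(V,E)$ without dead ends, a partition $V=\biguplus_{i\in P}V_i$, and a set $\mathrm{Win}_i$ of runs for each player $i$. A *run* is an infinite path and a *history* is a nonempty finite path. Both may start at any state.

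Histories form a forest under the prefix order, whose *roots* are the single states. A history counts as an extension of itself. Player $i$ *moves* at the histories ending in $V_i$, and a *strategy* of $i$ chooses a child of each of them. A path is *compatible* with a strategy of $i$ if all moves of $i$ along it are the chosen ones. A profile of strategies and an initial state determine a run, the *outcome*.

### 2.2 Winning conditions

A *Muller* condition is given by a Boolean circuit evaluated on the set of states visited infinitely often. For a *weak Muller* condition, the circuit is evaluated on the set of all visited states; safety and reachability are special cases. We write $\text{Büchi}(F)$ for the set of runs that visit $F$ infinitely often. A condition is *prefix-independent* if adding or removing a finite prefix does not affect membership.

**Theorem 2.1** ([6, 8, 9]). *Two-player zero-sum games with a Muller condition given by a circuit are determined. Deciding the winner from a given state is PSPACE-complete.*

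Deciding whether some run satisfies such a condition is the special case where one player owns every state.

### 2.3 Admissibility

Let $S_i^0$ be the set of all strategies of $i$. Write $S^n=\prod_j S^n_j$ and $S^n_{-i}=\prod_{j\ne i}S^n_j$. For $\sigma,\sigma'\in S^n_i$, write $\sigma'\succeq\sigma$ if, from every state and against every $\tau\in S^n_{-i}$, the strategy $\sigma'$ wins for $i$ whenever $\sigma$ does. If moreover $\sigma\not\succeq\sigma'$, then $\sigma'$ *dominates* $\sigma$. Round $n$ keeps the undominated strategies of $S_i^n$, which form $S_i^{n+1}$. The *iteratively admissible* profiles are those of $S^*=\bigcap_n S^n$.

Let $O^n$ and $O^*$ be the sets of outcomes of $S^n$ and $S^*$, from all states. A history is *$n$-live* if it is a prefix of a run of $O^n$.

Since $S^n$ is a product, a run is in $O^n$ exactly when, for each $j$, it is compatible with some strategy of $S_j^n$. The same criterion describes the $n$-live histories. This gives:

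**(R)** If $\sigma\in S_i^n$, the runs of $O^n$ compatible with $\sigma$ are the outcomes of $\sigma$ against $S^n_{-i}$. Every $n$-live history compatible with $\sigma$ is a prefix of one of them.

### 2.4 Decision problems

Both problems take as input a game and an initial state $s_0$.

- *Winning coalition problem.* Given $W,L\subseteq P$, is some run of $O^*$ from $s_0$ winning for all players of $W$ and losing for all players of $L$?
- *Model checking under admissibility.* Given an LTL formula, do all runs of $O^*$ from $s_0$ satisfy it?

### 2.5 Values

Fix a player $i$ and call the others *opponents*. We omit the index $i$ when it is clear. For a strategy $\sigma$ of $i$ and a history $h$, consider the runs of $O^n$ that extend $h$ and are compatible with $\sigma$. Define
$$\mathrm{val}^n(\sigma,h)=\begin{cases}\bot&\text{if there are none,}\\ -1&\text{if there are some and all are losing,}\\ 0&\text{if some are winning and some are losing,}\\ 1&\text{if there are some and all are winning.}\end{cases}$$
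With the order $\bot<-1<0<1$, let $\mathrm{val}^n(h)$ be the supremum of $\mathrm{val}^n(\sigma,h)$ over $\sigma\in S_i^n$. A strategy $\sigma$ is *$n$-optimal at $h$* if $\mathrm{val}^n(\sigma,h)=\mathrm{val}^n(h)$. It is *$n$-optimal from $h$ on* if this holds at every extension of $h$ compatible with $\sigma$.

A history has value $\bot$ exactly when it is not $n$-live, and every strategy is then $n$-optimal at it. The definitions and (R) also give:

**(V1)** $\mathrm{val}^n(h)\ge0$ if and only if $h$ is a prefix of a run of $O^n\cap\mathrm{Win}_i$. We then call $h$ *$n$-hopeful*.

**(V2)** If $\mathrm{val}^n(h)=1$ and an opponent moves at $h$, then every $n$-live child of $h$ has value $1$.

## 3 Arbitrary objectives

An *exit* of a run $\rho$ is a history that follows $\rho$ except in its last move, where an opponent leaves $\rho$. Let $\mathrm{Help}_i^n$ be the set of runs with infinitely many $n$-hopeful exits. All prefixes of such a run are $n$-hopeful. The following theorem describes one round.

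**Theorem 3.1.** *For arbitrary objectives, every $n$ and every player $i$, the following hold.*

**(A)** *A run $\rho\in O^n$ is compatible with a strategy of $S_i^{n+1}$ if and only if*

1. *no move of $i$ along $\rho$ lowers $\mathrm{val}^n_i$, and*
2. *$\rho\in\mathrm{Win}_i$, or the value along $\rho$ is eventually $-1$, or it is eventually $0$ and $\rho\in\mathrm{Help}_i^n$.*

**(B)** *An $n$-live history $h$ has value $1$ if and only if player $i$ wins from $h$ the zero-sum game in which he faces all his opponents, every move must lead to an $n$-live history, and his objective is*
$$\Omega_i^n=\mathrm{Win}_i\cup(\mathrm{Help}_i^n\setminus O^n).$$

### 3.1 Grafting of strategies

Let $A$ be a set of pairwise incomparable histories compatible with $\sigma$. For each $g\in A$, let $\sigma_g$ be a strategy compatible with $g$. The *graft* of the $\sigma_g$ on $\sigma$ is the strategy $\sigma'$ that plays as $\sigma_g$ at the extensions of $g$, and as $\sigma$ elsewhere. A value records only which payoffs occur, so:

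**(G)** At extensions of $g\in A$, the strategies $\sigma'$ and $\sigma_g$ have the same $n$-value. If $\mathrm{val}^n(\sigma_g,g)=\mathrm{val}^n(\sigma,g)$ for all $g\in A$, then $\sigma'$ and $\sigma$ have the same $n$-value at all other histories.

**Lemma 3.2.** *For every $n$ and every player $i$:*

*(a) $S_i^n$ is closed under grafting;*

*(b) a strategy $\sigma\in S_i^n$ is in $S_i^{n+1}$ if and only if it is $n$-optimal at every history compatible with it.*

*Proof.* Statement (a) is trivial for $n=0$. By (G), statements (a) and (b) for $n$ imply (a) for $n+1$. It remains to derive (b) from (a).

Suppose that $h$ is compatible with $\sigma$ and that $\mathrm{val}^n(\sigma_h,h)>\mathrm{val}^n(\sigma,h)$ for some $\sigma_h\in S_i^n$. Then $h$ is $n$-live and compatible with $\sigma_h$. By (R) neither value is $\bot$, so the smaller is $-1$ or the larger is $1$. Graft $\sigma_h$ on $\sigma$ at $h$ to obtain $\sigma'\in S_i^n$. Against any $\tau\in S^n_{-i}$, the outcomes of $\sigma$ and $\sigma'$ either coincide or both extend $h$. Hence $\sigma'\succeq\sigma$. Their values at $h$ differ, so $\sigma'$ dominates $\sigma$.

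Conversely, suppose that $\sigma$ is $n$-optimal at all compatible histories and that $\sigma'\in S_i^n$ dominates it. From some state and against some profile of $S^n_{-i}$, the strategy $\sigma$ loses and $\sigma'$ wins. The two outcomes separate at a history $h$ where $\sigma$ and $\sigma'$ choose different children $g$ and $g'$. Then
$$0\le \mathrm{val}^n(\sigma',h)\le\mathrm{val}^n(h)=\mathrm{val}^n(\sigma,h)\le0 .$$
So some $\tau\in S^n_{-i}$ makes $\sigma$ win through $g$, and some $\tau'\in S^n_{-i}$ makes $\sigma'$ lose through $g'$. Both are compatible with $g'$, because $i$ moves at $h$. For each opponent $j$, graft $\tau'_j$ on $\tau_j$ at $g'$. The resulting profile is in $S^n_{-i}$ and makes $\sigma$ win and $\sigma'$ lose, a contradiction. ∎

**Lemma 3.3.** *Let $m\le n$ and let $h$ be $n$-live. If $\mathrm{val}^m(h)=\pm1$, then $\mathrm{val}^n(h)=\mathrm{val}^m(h)$. In particular, $\mathrm{val}^n(h)=0$ implies $\mathrm{val}^m(h)=0$.*

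*Proof.* Assume $m<n$. Every strategy of $S_i^n$ compatible with $h$ is $m$-optimal at $h$, by Lemma 3.2. So its runs in $O^m$ through $h$ all have the payoff given by $\mathrm{val}^m(h)$. Now use $O^n\subseteq O^m$ and (R). ∎

### 3.2 Completing a strategy

The next lemma turns a strategy that may have been eliminated into a surviving one.

**Lemma 3.4.** *Let $\pi$ be any strategy of $i$ compatible with an $n$-live history $h$. Let $Z$ be the set of extensions $g$ of $h$ compatible with $\pi$ such that all histories from $h$ to $g$, inclusive, have $n$-value $0$. Suppose that every $g\in Z$ extends, compatibly with $\pi$, to a history of $n$-value $1$ or to a run of $O^n\cap\mathrm{Win}_i$.*

*Then some $\sigma\in S_i^n$ is compatible with $h$, agrees with $\pi$ on $Z$, and is $n$-optimal from $h$ on.*

*Proof.* Let $A$ be the set of minimal extensions of $h$ that are compatible with $\pi$ and lie outside $Z$. Their $n$-values are not $0$. For each $g\in A$, choose $\sigma_g\in S_i^n$ compatible with $g$ and $n$-optimal at $g$.

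Such a choice exists by definition if $g$ is $n$-live. Otherwise the parent of $g$ is in $Z$. An opponent moves there, because by hypothesis the moves of $\pi$ from $Z$ lead to $n$-hopeful histories. So any strategy of $S_i^n$ compatible with the parent will do.

Each $\sigma_g$ is $n$-optimal from $g$ on, because through $g$ either all its runs in $O^n$ win or no run of $O^n$ wins. Graft the $\sigma_g$ on $\pi$. Then graft the result at $h$ on some $\sigma^0\in S_i^n$ compatible with $h$, and call the new strategy $\sigma$.

Every $g\in Z$ lies on a winning run of $O^n$ compatible with $\sigma$. Indeed, the extension given by the hypothesis passes only through $n$-hopeful histories. If it avoids $A$, it is such a run. Otherwise it meets $A$ at a history of value $1$, where the grafted strategy supplies such a run.

We show by induction on $m\le n$ that $\sigma\in S_i^m$ and that $\sigma$ is $m$-optimal from $h$ on. Assume $\sigma\in S_i^m$, which is trivial for $m=0$. For $g\in Z$, the previous paragraph and Lemma 3.3 give
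$$0\le\mathrm{val}^m(\sigma,g)\le\mathrm{val}^m(g)=0.$$
From each $g\in A$ on, $\sigma$ is $m$-optimal because $\sigma_g$ is: this was shown above for $m=n$, and follows from Lemma 3.2 for $m<n$. Thus $\sigma$ is $m$-optimal from $h$ on.

If $m<n$, then $\sigma^0$ is $m$-optimal at all its compatible histories, including $h$. By (G) the same holds for $\sigma$, and Lemma 3.2 gives $\sigma\in S_i^{m+1}$. ∎

**Corollary 3.5.** *For every $n$-live $h$, some strategy of $S_i^n$ is compatible with $h$ and $n$-optimal from $h$ on. Moreover, every $S^n$ is nonempty.*

*Proof.* Let $\pi$ follow $h$. If $h$ is $n$-hopeful, $\pi$ then selects a run of $O^n\cap\mathrm{Win}_i$ through $h$ and follows it. Whenever an opponent leaves the selected run for an $n$-hopeful history, $\pi$ selects a new such run through that history. Elsewhere it plays arbitrarily. Every $g\in Z$ lies on the run currently selected, so Lemma 3.4 applies.

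If $S^n$ is nonempty, all roots are $n$-live. Grafting the strategies just obtained at all roots gives an element of $S_i^{n+1}$, by Lemma 3.2. ∎

### 3.3 Characterizing the surviving outcomes

*Proof of Theorem 3.1(A).* Values, liveness, hopefulness and optimality refer to round $n$.

Let $\rho$ be compatible with $\sigma\in S_i^{n+1}$. Then $\sigma$ is optimal at all prefixes of $\rho$. Its own moves do not change $\mathrm{val}^n(\sigma,\cdot)$, which gives condition 1.

Suppose that $\rho$ loses. Then no prefix has value $1$. If some prefix has value $-1$, so do all later ones. Otherwise every prefix has value $0$ and lies on a winning run of $O^n$ compatible with $\sigma$. That run leaves $\rho$ through a hopeful exit, so $\rho\in\mathrm{Help}^n_i$. This gives condition 2.

Conversely, assume both conditions. Take a strategy of $S_i^n$ compatible with $\rho$. Graft on it the strategies of Corollary 3.5, at all live exits of $\rho$ and at all roots other than the first state of $\rho$. The result $\sigma\in S_i^n$ is compatible with $\rho$ and is optimal at all compatible histories off $\rho$. By Lemma 3.2, it remains to check optimality at a prefix $h$ of $\rho$.

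- *Value $-1$.* The run $\rho$ shows that $\mathrm{val}^n(\sigma,h)\neq\bot$, which suffices.
- *Value $1$.* By condition 1 and (V2), all later prefixes and all later live exits have value $1$. So $\rho$ wins by condition 2, and $\sigma$ wins after each of those exits.
- *Value $0$.* We need one winning run of $O^n$ through $h$ compatible with $\sigma$. If $\rho$ loses, it suffices to find a hopeful exit extending $h$, since $\sigma$ is optimal there. One exists if $\rho\in\mathrm{Help}_i^n$. Otherwise, by condition 2, $\rho$ has a last hopeful prefix. An opponent moves there by condition 1, and any hopeful child of that prefix is the required exit. ∎

### 3.4 Characterizing histories of value 1

**Example.** Player 1 may loop at a state $a$ or move to $b$. At $b$, an indifferent player 2 chooses between two sinks, and player 1 wins only by reaching the first. Round $0$ eliminates $a^\omega$. By looping, player 1 therefore enforces "win or leave $O^1$", although his value is still $0$. The run $a^\omega$ has no exits, so $\Omega_1^1$ correctly rejects it.

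*Proof of Theorem 3.1(B).* Suppose that $\sigma\in S_i^n$ and $\mathrm{val}^n(\sigma,h)=1$. By (R), every $n$-live extension of $h$ compatible with $\sigma$ lies on a run of $O^n$ compatible with $\sigma$, and this run wins. In particular, the moves of $\sigma$ are legal in the zero-sum game.

Let $\rho\notin\mathrm{Win}_i$ be a run produced by $\sigma$ in that game. Then $\rho\notin O^n$. The winning runs through its prefixes leave it through infinitely many $n$-hopeful exits. Hence $\rho\in\Omega_i^n$.

Conversely, let $\pi$ win the zero-sum game from $h$, and extend it to a strategy compatible with $h$.

*Claim. Every $n$-live extension $g$ of $h$ compatible with $\pi$ extends, compatibly with $\pi$, to a history of $n$-value $1$ or to a run of $O^n\cap\mathrm{Win}_i$.*

Choose $\tau\in S^n_{-i}$ compatible with $g$, and let $\rho$ be the outcome of $(\pi,\tau)$ through $g$. The moves of $\pi$ preserve $n$-liveness by the rules of the game, and those of $\tau$ do so by (R). Hence all prefixes of $\rho$ are $n$-live, and $\rho\in\Omega_i^n$.

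Suppose that no prefix of $\rho$ from $g$ on has $n$-value $1$. We show by induction that $\rho\in O^m$ for all $m\le n$. This is trivial for $m=0$. If $\rho\in O^m$ and $m<n$, we check the two conditions of (A) for round $m$.

1. Each prefix of $\rho$ lies on a run of $O^{m+1}$. By (A) for that run, no move of $i$ in the prefix lowers $\mathrm{val}^m$.
2. If $\rho\notin\mathrm{Win}_i$, then $\rho\in\mathrm{Help}_i^n\subseteq\mathrm{Help}_i^m$. All its prefixes are $n$-hopeful, so from $g$ on their $n$-value is $0$. By Lemma 3.3, so is their $m$-value.

Thus $\rho$ is compatible with a strategy of $S_i^{m+1}$. It is also compatible with $\tau\in S_{-i}^{m+1}$, so $\rho\in O^{m+1}$. In the end $\rho\in O^n\cap\Omega_i^n\subseteq\mathrm{Win}_i$, which proves the claim.

By the claim, Lemma 3.4 applies to $\pi$ and $h$, and gives a set $Z$ and a strategy $\sigma\in S_i^n$. Consider a run of $O^n$ through $h$ compatible with $\sigma$.

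If it stays in $Z$ from $h$ on, it is compatible with $\pi$. It then lies in $O^n\cap\Omega_i^n$ and wins. Otherwise, its first history outside $Z$ from $h$ on is compatible with $\pi$, so it is $n$-hopeful by the claim. The value of that history is not $0$, so it is $1$. As $\sigma$ is optimal there, the run wins again. Hence $\mathrm{val}^n(\sigma,h)=1$. ∎

**Corollary 3.6.** *The runs of $O^{n+1}$ from a state are determined by the runs of $O^n$ from that state, by a rule independent of $n$. If $O^{N+1}=O^N$, then $O^n=O^N=O^*$ for all $n\ge N$, and this set contains a run from every state.*

*Proof.* By (V1) and (B), $O^n$ determines all $n$-values. By (A), it then determines $O^{n+1}$. Both steps treat the tree below each root separately.

If $O^{N+1}=O^N$, the sets $O^n$ therefore agree for all $n\ge N$, and so do the tests of Lemma 3.2(b). Hence $S^*=S^{N+1}$, which is nonempty by Corollary 3.5. ∎

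## 4 Prefix-independent objectives

We can now prove the main theorem of [5].

**Theorem 4.1.** *For Muller objectives given by circuits, the winning coalition problem is PSPACE-complete. Two players suffice for hardness.*

The same construction has two further consequences.

**Theorem 4.2.** *For Büchi objectives, the winning coalition problem is P-complete.*

**Theorem 4.3.** *For Muller objectives, model checking under admissibility is PSPACE-complete.*

### 4.1 An automaton for $O^n$

Let all objectives be prefix-independent. We define edge sets $E^n$ and prefix-independent conditions $C^n$. Start with $E^0=E$, and let $C^0$ contain all runs. Given $(E^n,C^n)$, define for each player $i$:

- $Y_i^n$, the states from which some run of $(V,E^n)$ lies in $C^n\cap\mathrm{Win}_i$;
- $H_i^n$, the states outside $V_i$ with at least two $E^n$-successors in $Y_i^n$;
- $X_i^n$, the states from which $i$ can enforce $\mathrm{Win}_i\cup(\text{Büchi}(H_i^n)\setminus C^n)$ in $(V,E^n)$.

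Let $v_i^n$ equal $1$ on $X_i^n$, $0$ on $Y_i^n\setminus X_i^n$, and $-1$ elsewhere. Put $K_i^n=(V\setminus Y_i^n)\cup(H_i^n\setminus X_i^n)$ and
$$E^{n+1}=E^n\setminus\bigcup_{i\in P}\{(s,t): s\in V_i,\ v_i^n(t)<v_i^n(s)\},$$
$$C^{n+1}=C^n\cap\bigcap_{i\in P}\big(\mathrm{Win}_i\cup\text{Büchi}(K_i^n)\big).$$

**Lemma 4.4.** *$O^n$ is the set of runs of $(V,E^n)$ that lie in $C^n$. An $n$-live history ending in $s$ has value $v_i^n(s)$ for player $i$.*

*Proof.* The first assertion is clear for $n=0$. Assume it for $n$. Every state starts a run of $O^n$, by Corollary 3.5. By prefix-independence, the $n$-live histories are thus exactly the finite paths of $(V,E^n)$. The $n$-hopeful ones are those ending in $Y_i^n$.

A run of this graph is in $\mathrm{Help}_i^n$ if and only if it visits $H_i^n$ infinitely often. Indeed, each visit provides a hopeful exit. Conversely, a run of $\mathrm{Help}_i^n$ stays in $Y_i^n$, so each of its hopeful exits branches off at a state of $H_i^n$. Theorem 3.1(B) now gives the second assertion.

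Condition 1 of Theorem 3.1(A), for all players, says that a run of $O^n$ uses only edges of $E^{n+1}$. Along such a run the value $-1$ persists by (V1), and the value $1$ persists by condition 1 and (V2). So the value is eventually constant, and condition 2 says that the run lies in $\mathrm{Win}_i\cup\text{Büchi}(K_i^n)$. This is the first assertion for $n+1$. ∎

### 4.2 Bounding the number of rounds

**Lemma 4.5.** *For $N=|E|+|P||V|+1$, we have $O^{N+1}=O^N=O^*$.*

*Proof.* Edges only disappear. Each $v_i^n(s)$ changes at most once, by Lemma 3.3 applied to the root $s$. So for some $n<N$ we have $E^{n+1}=E^n$ and $v_i^{n+1}=v_i^n$ for all $i$. Then $K_i^{n+1}=K_i^n$, and round $n+1$ imposes no new constraint. Thus $O^{n+2}=O^{n+1}$, and Corollary 3.6 applies. ∎

### 4.3 Algorithm for Muller conditions

*Proof of Theorem 4.1.* Compute $(E^n,C^n)$ for $n\le N$. The circuit for $C^n$ needs one copy of the circuit of each $\mathrm{Win}_i$ and $O(|P||V|)$ further gates per round. So each membership test for $X_i^n$ or $Y_i^n$ is an instance of Theorem 2.1 of polynomial size.

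One last instance decides whether $(V,E^N)$ has a run from $s_0$ in
$$C^N\cap\bigcap_{i\in W}\mathrm{Win}_i\ \setminus\ \bigcup_{i\in L}\mathrm{Win}_i .$$
By Lemmas 4.4 and 4.5, this answers the problem in polynomial space.

For hardness, view a zero-sum Muller game as a two-player game with complementary objectives, and take $W=\{1\}$ and $L=\emptyset$. By determinacy, some player $j$ wins from $s_0$, so $\mathrm{val}_j^0(s_0)=1$. By Lemma 3.2, all runs of $O^1$ from $s_0$ are winning for $j$. Since $O^*$ contains a run from $s_0$, the answer is positive exactly when $j=1$. ∎

### 4.4 Büchi objectives

*Proof of Theorem 4.2.* If $\mathrm{Win}_i=\text{Büchi}(F_i)$, then $C^n$ is the intersection of the $n|P|$ conditions $\text{Büchi}(F_i\cup K_i^m)$, for $i\in P$ and $m<n$. The sets $Y_i^n$ and the final query are computed in polynomial time from strongly connected components.

For $X_i^n$, add the usual cyclic counter, which turns $C^n$ into a single condition $\text{Büchi}(D)$ on a graph of polynomial size. Give priority $4$ to $F_i$, priority $3$ to the rest of $D$, priority $2$ to the rest of $H_i^n$, and priority $1$ to all other states. The largest priority seen infinitely often is even exactly on $\mathrm{Win}_i\cup(\text{Büchi}(H_i^n)\setminus C^n)$. Parity games with a fixed number of priorities are solvable in polynomial time [13].

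For hardness, apply the reduction of Section 4.3 to the evaluation game of a monotone Boolean circuit, with one winning sink for each player. ∎

### 4.5 Model checking under admissibility

*Proof of Theorem 4.3.* The negation of the formula has a nondeterministic Büchi automaton whose states and transitions can be handled in polynomial space [12]. A counterexample exists if and only if its product with $(V,E^N)$ has an accepting lasso from $s_0$ that satisfies $C^N$. Indeed, any suitable run can be replaced by a lasso whose cycle visits exactly its recurring product states.

Guess the lasso step by step. Store the current product state, the start of the cycle, the game states seen on the cycle, and whether an accepting state was seen on it. Savitch's theorem gives membership in PSPACE.

With a single player who wins every run, nothing is eliminated. The problem is then ordinary LTL model checking, which is PSPACE-hard [11]. ∎

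## 5 Weak objectives

**Theorem 5.1.** *For weak Muller objectives, the winning coalition problem is PSPACE-complete. It is hard already for safety objectives, and for reachability objectives.*

*Proof. Upper bound.* Record the visited states: use states $(R,s)$ with $s\in R\subseteq V$, and edges $(R,s)\to(R\cup\{t\},t)$ for $(s,t)\in E$. The objectives become prefix-independent. By Corollary 3.6, the surviving outcomes from $(\{s\},s)$ correspond at every round to the original ones from $s$. Call the states with first component $R$ *layer $R$*, and take $N$ from Lemma 4.5 for the original graph.

The outcomes from layer $R$ are constant from round $(|V|-|R|+1)N$ on, by downward induction on $|R|$. Indeed, the layers containing $R$ form a game of their own. Once the higher layers are stable, only the at most $|E|$ edges and $|P||V|$ values of layer $R$ can change. The argument of Lemma 4.5 then gives stability within $N$ more rounds. Thus $|V|N$ rounds suffice everywhere.

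A recursive procedure on $R$ returns the values $v_i^n(R,s)$ for all $i$, all $s\in R$ and all $n\le|V|N$. It also returns the answer to the final coalition query from each $(R,s)$. It first calls itself on every $R\cup\{t\}$ with $t\notin R$ and stores the results. It then carries out Section 4.1 in layer $R$.

Every query has a prefix-independent objective. So each successor in a higher layer can be replaced by a winning or losing sink, according to the stored results. This leaves a Muller game with at most $|V|$ states. The recursion has depth at most $|V|$ and uses polynomial space at each level.

*Lower bound.* We adapt the reduction of [5] from quantified Boolean formulas with a CNF matrix. The players are Eve, Adam, and one player per literal. For each variable $x$ in turn, Eve (if $x$ is existential) or Adam (if it is universal) visits state $x$ or state $\neg x$, making that literal true. Adam then selects a clause, Eve selects a literal $\ell$ in it, and player $\ell$ chooses between two sinks $e$ and $a$.

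Eve wins at $e$ and Adam wins at $a$. Player $\ell$ must avoid $\{\ell,e\}$ in the safety version, and must reach $\{\ell,a\}$ in the reachability version. In both versions he is indifferent at the last move if $\ell$ is true, and otherwise wins exactly at $a$. Take $W=\{\text{Eve}\}$ and $L=\emptyset$.

Every run ends in a sink, so condition 2 of Theorem 3.1(A) is automatic. A round just deletes the moves that lower their owner's value. The move to $a$ is never deleted, so Eve never has value $1$ before the sinks. The move to $e$ is deleted in round $0$ if $\ell$ is false, and is never deleted otherwise. Round $0$ deletes no move of Eve or Adam.

If the formula is false, Adam can force the selection of a false literal. He has value $1$ in round $1$, so Eve loses all runs of $O^2$ from the initial state.

If the formula is true, call a history before the sinks *good* if Eve can force from it the selection of a true literal. The initial history is good. We show by induction on $n$ that each $n$-live good history of Eve has an $n$-live good child. This is clear for $n=0$. If it holds for $n$, every $n$-live good history leads to $e$ through $n$-live good histories, and so has value $0$ for Eve. Round $n$ therefore deletes none of her moves between good histories. Hence a run ending in $e$ survives every round. ∎

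## 6 Conclusion

Iterated admissibility is defined on strategies, but it can be computed from outcomes alone. Theorem 3.1 gives the recurrence for arbitrary objectives, and the upper bounds follow by evaluating it on a finite graph. Lemma 3.2 uses that there are only two payoffs. With more payoffs, even one round behaves differently [3], and we do not know whether a comparable recurrence exists.
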